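\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{pb}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Leb}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\title{A metric criterion for the initial regularity of Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

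\begin{abstract}
Let $g(t)$, $t\in(0,T)$, be an $n$-dimensional Ricci flow whose distances $d_t$ converge, as $t\searrow0$, to a metric $d_0$ which is smooth and Riemannian near a point $p$. Deruelle, Schulze and Simon proved that the flow is smooth up to time zero near $p$ if $\Rc\ge-1$ and $|\Rm|\le c_0/t$. We replace the lower Ricci bound by the inequality $d_t\le(1+o(1))d_0+\ep_n\sqrt t$, which is necessary as well as sufficient. On a closed manifold this criterion holds with no hypothesis on curvature or volume. The term $o(1)$ cannot be replaced by a small constant, and the rate $\sqrt t$ is optimal up to a factor $\log(1/t)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $(M^n,g(t))_{t\in(0,T)}$, $n\geq 2$, be a smooth Ricci flow on a connected manifold, and write $d_t$ for the distance of $g(t)$. Completeness is assumed only where we say so. We study the following question.

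\begin{pb}\label{pb}
Suppose that $d_t$ converges, as $t\searrow0$, to a metric which is smooth and Riemannian near $p$. Exactly when is $g(t)$ smooth up to $t=0$ near $p$?
\end{pb}

We use the following terminology.

\begin{defn}\label{def}
Let $U\subset M$ be open. The flow \emph{comes out of} $(U,d_0)$ if $d_0$ is a metric on $U$ inducing the manifold topology and $d_t\to d_0$ uniformly on $U\times U$. We call $d_0$ \emph{smoothly} (respectively \emph{continuously}) \emph{Riemannian at} $p\in U$ if there are a smooth (respectively continuous) Riemannian metric $g_0$ on $\R^n$ and an isometry $x$ from a neighbourhood of $p$ in $(U,d_0)$ onto an open subset of $(\R^n,d(g_0))$.
\end{defn}

The chart $x$ is not assumed to be differentiable.

Deruelle, Schulze and Simon \cite[Theorem 1.6]{DSS} proved that the flow is smooth up to time zero near $p$ if
\begin{equation}\label{DSShyp}
|\Rm|\le c_0/t\qquad\text{and}\qquad \Rc\ge-1 .
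\end{equation}
They asked whether the Ricci bound can be weakened \cite[Problem 1.8]{DSS}. It cannot be omitted. Topping and Yin \cite{TY} found a non-static flow coming out of the Euclidean plane, and Lee and Topping \cite{LT} showed that it satisfies $|\Rm|\le c_0/t$.

\subsection{Main results}
Call a flow \emph{tame} if it is complete and has bounded curvature on each compact subinterval of $(0,T)$. This places no restriction on the growth of the curvature as $t\searrow0$, and every flow on a closed manifold is tame. We answer Problem \ref{pb} in each of three settings.
\begin{itemize}
\item[(A)] $|\Rm|\le c_0/t$ on $U\times(0,T)$ for some $c_0$. The flow may be incomplete.
\item[(B)] $M$ is closed and $U=M$.
\item[(C)] The flow is tame, and $d_t\ge d_0-Ct^\alpha$ on $U\times U$ for some $C,\alpha>0$.
\end{itemize}

\begin{thm}\label{main}
There is $\ep_n>0$, depending only on $n$, with the following property. Let $g(t)$ be a Ricci flow coming out of $(U,d_0)$, let $d_0$ be smoothly Riemannian at $p$, and assume one of {\rm(A)}, {\rm(B)}, {\rm(C)}. Then the following are equivalent.
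\begin{itemize}
\item[(i)] For some neighbourhood $V$ of $p$, the flow extends to a smooth Ricci flow on $V\times[0,T)$.
\item[(ii)] For some neighbourhood $V$ of $p$ and some function $\omega$ with $\omega(t)\to0$ as $t\searrow 0$,
\begin{equation}\label{crit}
d_t\le(1+\omega(t))\,d_0+\ep_n\sqrt t\qquad\text{on $V\times V$, for all small $t$.}
\end{equation}
\end{itemize}
If they hold, then $|d_t-d_0|\le Ct\,d_0$ near $p$ for small $t$.
\end{thm}

Under the hypotheses of \cite[Theorem 1.6]{DSS} the flow comes out of a metric with $d_t\le e^td_0$ near $p$, by \cite[Lemma 3.1]{ST}. So that theorem is contained in case (A), with no additive term. Because of the additive term, \eqref{crit} says nothing about $g(t)$ at scales below $\ep_n\sqrt t$. As a condition on a single metric it bounds neither the metric tensor, nor the volume, nor any curvature.

Cases (B) and (C) have the following consequences, in which no curvature bound near $t=0$ appears.

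\begin{cor}\label{cor}
{\rm(1)} Let $(M,g_0)$ be a smooth closed Riemannian manifold. Hamilton's solution is the only Ricci flow on $M\times(0,T)$ with $d_t\to d(g_0)$ uniformly and $d_t\le(1+o(1))d(g_0)+\ep_n\sqrt t$.

{\rm(2)} Let a tame flow come out of $(U,d_0)$, with $d_0$ smoothly Riemannian at $p$. If $|d_t-d_0|\le\ep_n\sqrt t$ near $p$, then near $p$ the flow is smooth up to time zero and $|d_t-d_0|=O(t)$.
\end{cor}

The result of \cite{DSS} on continuous initial data extends in the same way.

\begin{thm}\label{cont}
In the setting of Theorem \ref{main}, let $d_0$ be only continuously Riemannian at $p$, with chart $x$ and metric $g_0$, and assume {\rm(ii)}. Then there are smooth charts $F_t$ on a fixed neighbourhood of $p$ such that, as $t\searrow0$, $F_t\to x$ uniformly and $(F_t)_*g(t)\to g_0$ uniformly near $x(p)$.
\end{thm}

The constant in \eqref{crit} can be arbitrary if the scalar curvature satisfies a weak lower bound.

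\begin{thm}\label{large}
For all $n,c_0,\Lambda$ there is $\kappa>0$ such that, for flows satisfying {\rm(A)} and $\Sc\ge-\kappa/t$ on $U\times(0,T)$, Theorems \ref{main} and \ref{cont} hold with $\Lambda$ in place of $\ep_n$.
\end{thm}

\subsection{The two error terms in the criterion}
The multiplicative error in \eqref{crit} is optimal, and the additive error is optimal up to a logarithm.

\begin{prop}\label{sharp}
Let $n\ge2$ and $a>0$. For each of the following conditions there is a Ricci flow which comes out of a flat torus $(\mathbb T^n,d_0)$, satisfies {\rm(A)}, {\rm(B)} and that condition for small $t$, and is not smooth up to time zero:
\[
\text{\rm(1)}\quad d_0\le d_t\le d_0+C\sqrt t\log(1/t),\qquad\qquad
\text{\rm(2)}\quad d_0\le d_t\le(1+a)d_0 .
\]
\end{prop}

The first flow is a periodic version of the example of Topping and Yin, and we add only the distance estimate. The second uses an idea of Topping \cite{Top}.

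\subsection{Related results}
Richard \cite{Ric} treated closed surfaces with curvature bounded below. Flaim and Royo Abrego \cite{FR} replaced this by a bound on the total absolute curvature. Lee and Topping \cite{LT} showed that a lower bound on the $\mathrm{IC}_1$ curvature forces \eqref{DSShyp} in the situation of Problem \ref{pb}, even for incomplete flows, so that \cite{DSS} applies. Flower \cite{Fl} and Flower, Lee and Schulze \cite{FLS} proved uniqueness theorems for singular initial data under $|\Rm|\le c_0/t$ and lower bounds on the sectional curvature. Each of these results controls the negative part of the curvature uniformly down to $t=0$. Theorem \ref{main} does not.

We take from \cite{DSS} the plan of evolving a chart by the heat equation and then studying the resulting Ricci-DeTurck flow by $L^2$ estimates. Smoothing a coarsely Lipschitz map by inf-convolution and a heat flow is a device used in \cite[Section 4]{FLS}, and the weighted volume comparison in Section \ref{sec:large} is related to an argument of that paper. Section \ref{sec:reg} rests on Bamler's heat kernel estimates \cite{B1} and on his version of the $\ep$-regularity theorem of Hein and Naber \cite{HN}. For $\ep$-regularity from splitting maps under an entropy bound, see \cite[Section 14]{B2}. We have no entropy bound to start from.

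\subsection{Outline of paper}
Section \ref{sec:reg} shows that a $1$-Lipschitz solution $F:M\to\R^n$ to the heat equation is almost a local isometry, with bounded curvature nearby, wherever its components have gradients of length almost one. In Section \ref{sec:chart} we construct such an $F$ from the chart $x$. This is the only place where (A), (B) and (C) differ.

The main step is Section \ref{sec:disp}. Inequality \eqref{crit} implies that Section \ref{sec:reg} applies at most points, but it leaves an exceptional set on which we know nothing. We introduce a measure which lives on the regular set and satisfies a differential inequality in divergence form. It shows that many regular points satisfy $|F_t-x|\ll\sqrt t$. A second use of \eqref{crit} transfers this to all points, and then the exceptional set is empty.

Section \ref{sec:DT} identifies the initial value of $(F_t)_*g(t)$ and proves Theorems \ref{main} and \ref{cont}. Theorem \ref{large} and Proposition \ref{sharp} are proved in Sections \ref{sec:large} and \ref{sec:ex}.

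\subsection{An open problem}
We do not determine the exact threshold between $\ep_n\sqrt t$ and $\sqrt t\log(1/t)$, and we do not treat incomplete flows outside case (A).

\begin{pb}
Does Theorem \ref{large} hold without the bound on $\Sc$? Does Theorem \ref{main} hold without any of {\rm(A)}, {\rm(B)}, {\rm(C)}?
\end{pb}

\subsection{Notation}
\begin{itemize}
\item[(1)] $B_t(y,r)$ and $\vol_t$ refer to $g(t)$. Euclidean balls are $\B_r(\xi)$, with $\B_r=\B_r(0)$. The Euclidean metric is $g_E$, Lebesgue measure is $\Leb$, and $\omega_n=\Leb(\B_1)$.
\item[(2)] $\Box=\partial_t-\Delta_{g(t)}$. A map $F=(F^1,\dots,F^n)$ is \emph{caloric} if $\Box F=0$. We write $F_t=F(\cdot,t)$.
\item[(3)] $G^{ij}=\langle\nabla F^i,\nabla F^j\rangle$, and $F$ is \emph{short} if $G\le I$. For a short map we set
\[
J=\sqrt{\det G},\quad w_i=1-G^{ii},\quad w=\sum_iw_i,\quad Q=w+\sqrt t\,|\nabla^2F|+t\,|\nabla^3F| .
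\]
Then $(1-w)I\le G\le I$ and $1-w\le J\le1$.
\item[(4)] The point $(y,t)$ is \emph{$\delta$-good} if for each $i$ there is $y_i\in B_t(y,3\sqrt t)$ with $w_i(y_i,t)\le\delta$.
\end{itemize}

\section{Short solutions to the heat equation}\label{sec:reg}

For a short caloric map on a Ricci flow, Bochner's formula gives
\begin{equation}\label{boch}
\Box w_i=2|\nabla^2F^i|^2,\qquad\text{and}\qquad |\nabla w|\le2\sqrt n\,|\nabla^2F| .
\end{equation}

Consider a tame flow and times $0<s<t$. Let $\nu_{y,t;s}$ be the conjugate heat kernel measure, so that $P_{t,s}\phi(y)=\int\phi\,d\nu_{y,t;s}$ solves the heat equation with value $\phi$ at time $s$. With $\tau=t-s$, write
\[
d\nu_{y,t;s}=(4\pi\tau)^{-n/2}e^{-f}d\vol_s,\qquad \mathcal N_{y,t}(\tau)=\int f\,d\nu_{y,t;s}-\frac n2 .
\]
We use the following facts, in which $\nu=\nu_{y,t;s}$. The first follows from the maximum principle. The others are Corollary 3.7, Theorem 4.1, Proposition 5.13, Theorem 10.2 and Theorem 8.1 of \cite{B1}. See the appendix of \cite{B3} for non-compact tame flows.
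\begin{itemize}
\item[(H1)] $\Sc\ge-n/(2t)$. If $\phi$ is bounded and $L$-Lipschitz for $g(s)$, then $P_{t,s}\phi$ is $L$-Lipschitz for $g(t)$.
\item[(H2)] $\iint d_s^2\,d\nu\,d\nu\le C(n)\tau$.
\item[(H3)] If $0\le\phi\le1$ is continuous and non-constant, then $\Phi^{-1}(P_{t,s}\phi)$ is $\tau^{-1/2}$-Lipschitz, where $\Phi(r)=\int_{-\infty}^r(4\pi)^{-1/2}e^{-q^2/4}dq$.
\item[(H4)] If $\Sc(\cdot,s)\ge-L$ with $L\geq0$, then $\tau\int|\nabla f|^2d\nu\le\frac n2+L\tau$, and the $\nu$-variance of $f$ is at most $n+2L\tau$.
\item[(H5)] There is $c_n\in(0,1)$ such that $\mathcal N_{y,t}(r^2)\ge-c_n$ implies $|\Rm|\le(c_nr)^{-2}$ on $B_t(y,c_nr)\times[t-(c_nr)^2,t]$.
\item[(H6)] $\vol_t(B_t(y,\sqrt t))\le C(n)t^{n/2}$.
\end{itemize}

\begin{lemma}\label{entropy}
There are $\delta_0(n)>0$ and $K(n)\geq2$ such that the following holds. Let $F$ be a short caloric map on a tame flow $(M,g(t))_{t\in(0,1]}$. Suppose that for each $i$ there is $y_i\in B_1(y,10)$ with $w_i(y_i,1)\le\delta_0$. Then $|\Rm|(y,t)\le K$ for $t\in[1-K^{-1},1]$.
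\end{lemma}

\begin{proof}
Let $\tau,a\in(0,1/4)$ be small dimensional constants, to be fixed below, and put $\nu_s=\nu_{y,1;s}$. Each $w_i$ is a supersolution with values in $[0,1]$, so $P_{1,1-\tau}w_i(y_i)\le\delta_0$. By (H3) we can choose $\delta_0=\delta_0(n,\tau,a)$ so that $\int w\,d\nu_{1-\tau}\le a^4$. By \eqref{boch} and Duhamel's formula there is then $s\in[1-2\tau,1-\tau]$ with
\[
\int w\,d\nu_s\le a^4,\qquad 2\tau\int|\nabla^2F|^2d\nu_s\le a^4 .
\]
We work at this time. Write $\sigma=1-s$ and $d\nu=d\nu_s=k\,d\vol_s$, with $k=(4\pi\sigma)^{-n/2}e^{-f}$. Note that $\Sc\ge-n$.

Let $\psi$ be $(1-w/a)_+$, multiplied by a slowly varying cut-off function if $M$ is non-compact. Then $\psi$ is Lipschitz, has compact support in $\{w\le a\}$, and
\[
0\le\psi\le1,\qquad\int(1-\psi^2)\,d\nu\le a,\qquad\sigma\int|\nabla\psi|^2d\nu\le5na^2 .
\]
Define $\rho(\xi)=\sum_{F_s(z)=\xi}\psi^2k(z)$ on $\R^n$. Since $F_s$ is a local diffeomorphism near the support of $\psi$, the function $\sqrt\rho$ is locally the Euclidean norm of finitely many Lipschitz functions. By the area formula,
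\[
m:=\int\rho\,d\Leb=\int\psi^2J\,d\nu\in[1-2a,1].
\]
The area formula and (H4) also give
\[
4\sigma\int|D\sqrt\rho|^2d\Leb\le\frac\sigma{1-a}\int|2\nabla\psi-\psi\nabla f|^2d\nu\le\frac n2+n\sigma+Ca .
\]
Since $m\le1$, the Euclidean logarithmic Sobolev inequality \cite{Gr} yields
\[
\int\rho\log\big((4\pi\sigma)^{n/2}\rho\big)d\Leb\le4\sigma\int|D\sqrt\rho|^2d\Leb-nm\le-\frac n2+n\sigma+Ca .
\]
On the other hand $\rho\circ F_s\ge\psi^2k$. With $\bar f=\int f\,d\nu$, the left-hand side is therefore at least
\[
\int\psi^2J(\log\psi^2-f)\,d\nu\ge-a-m\bar f+\int(1-\psi^2J)(f-\bar f)\,d\nu\ge-m\bar f-C\sqrt a .
\]
The last step uses the variance bound in (H4). Hence $m\bar f\ge\frac n2-2n\tau-C\sqrt a$. For small $\tau$ and $a$ the right-hand side is positive, so that $\mathcal N_{y,1}(\sigma)\ge-2n\tau-C\sqrt a\geq -c_n$. Now apply (H5).
\end{proof}

\begin{lemma}\label{strong}
For all $K\ge2$ and $\eta>0$ there is $\delta(n,K,\eta)>0$ such that the following holds. Suppose that $B_1(y,4)\Subset M$, and that on $B_1(y,4)\times[1-K^{-1},1]$ we have $|\Rm|\le2K$ and $F$ is short and caloric. If $(y,1)$ is $\delta$-good, then $Q(y,1)\le\eta$.
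\end{lemma}

\begin{proof}
For $z\in B_1(y,3)$, pull back by the exponential map of $g(1)$ at $z$. By Shi's estimates and interior parabolic estimates, the metrics and the maps $F-F(z,1)$ lie in a $C^\infty$-compact family on a backward cylinder of size $c(n,K)$. If $w_i(z,1)\to0$ along a sequence, then in any limit $w_i$ is a non-negative supersolution which vanishes at the top centre. By the strong maximum principle and \eqref{boch}, $w_i$ and $\nabla^2F^i$ vanish identically in the limit.

Thus $w_i$, $|\nabla^2F^i|$ and $|\nabla^3F^i|$ are as small as we like on $B_1(z,c/2)\times\{1\}$ once $w_i(z,1)$ is small enough. Apply this a bounded number of times along a minimising geodesic from $y_i$ to $y$.
\end{proof}

\section{Heat flow coming out of a chart}\label{sec:chart}

\subsection{Normalisation}
Let $d_0$ be continuously Riemannian at $p$, and suppose that \eqref{crit} holds with a constant $\Lambda$ in place of $\ep_n$. Fix $\ep\in(0,1/100)$. After an affine change of chart, $x(p)=0$ and $g_0(0)=(1+\frac32\ep)^2g_E$. Rescale the flow parabolically, and $x$ accordingly, by a large factor. Put
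\[
U_r=x^{-1}(\B_r),\qquad D(y,r)=x^{-1}(\B_r(x(y))) .
\]
We may then assume that the image of $x$ contains $\overline{\B}_{40}$, that $(1+\ep)^2g_E\le g_0\le(1+2\ep)^2g_E$ there, and that for $y,z\in\overline U_{40}$
\begin{gather}
(1+\ep)|x(y)-x(z)|\le d_0(y,z)\le(1+2\ep)|x(y)-x(z)|,\label{N1}\\
d_t(y,z)\le(1+3\ep)|x(y)-x(z)|+\Lambda\sqrt t .\label{N2}
\end{gather}
Here and below we decrease $T$ whenever necessary.

Let $l(t)$ be the supremum of $(d_0-d_t)_+$ on $\overline U_{40}\times\overline U_{40}$. We may assume $l<1/4$. A curve leaving $D(y,1)$ meets its boundary, so
\begin{equation}\label{N3}
B_t(y,3/4)\subset D(y,1)\Subset M\qquad\text{for }y\in U_{30}.
\end{equation}

Let $\phi$ be the composition of $x$ with a $1$-Lipschitz map supported in $\overline\B_{20}$, extended to $M$ by zero. Cutting curves at $\partial U_{20}$, we see that
\begin{equation}\label{coarse}
|\phi(y)-\phi(z)|\le(1+\ep)^{-1}d_s(y,z)+l(s)\qquad\text{for all }y,z\in M .
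\end{equation}
If $\phi$ is real-valued, then
\begin{equation}\label{infconv}
b=\inf_{z\in M}\big(\phi(z)+(1+\ep)^{-1}d_s(\cdot,z)\big)
\end{equation}
is $(1+\ep)^{-1}$-Lipschitz for $g(s)$, and $\phi-l(s)\le b\le\phi$. An example of such a $\phi$ is
\[
\bar x=\min\big(1,(20/|x|-1)_+\big)\,x ,
\]
which equals $x$ on $U_{10}$.

\subsection{Construction of the heat flow}

\begin{prop}\label{chart}
Assume one of {\rm(A)}, {\rm(B)}, {\rm(C)}. After decreasing $T$, there is a short caloric map $F$ on $U_8\times(0,T)$ such that $u_t:=F_t-x$ has the following properties.
\begin{itemize}
\item[(a)] $\sup_{U_5}|u_{t_k}|\to0$ for some sequence $t_k\searrow0$.
\item[(b)] There is $\beta>0$ such that, for every $t$, $\sup_{U_4}|u_t|\le\beta$ implies $\sup_{U_5}|u_t|\le60\ep$.
\end{itemize}
In case {\rm(A)} we have $|u_t|\le C(n,c_0)\sqrt t$ on $U_8$. In cases {\rm(B)} and {\rm(C)}, $F$ is short and caloric on all of $M\times(0,T)$.
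\end{prop}

\begin{proof}
\emph{Case} (A). Take a smooth domain $\Omega$ with $\overline U_{10}\subset\Omega\Subset U_{20}$. Let $F^{(s)}$ solve the heat equation on $\Omega\times[s,T)$ with initial and boundary values $\bar x$. Fix a unit vector $v$. By \eqref{infconv} and smoothing \cite{GW}, there is a smooth $b$ with $|\nabla b|^2_{g(s)}\le(1+\ep)^{-1}$ and $|b-v\cdot\bar x|\le l(s)+s$ on $\overline\Omega$. The solution $q$ with data $b$ satisfies $|q|\le11$ and $|q-v\cdot F^{(s)}|\le l(s)+s$.

Let $z\in U_9$. By \cite[Lemma 8.3]{P}, $\Box d_t(z,\cdot)\ge-C(n,c_0)/\sqrt t$ in the barrier sense where $\sqrt t\le d_t(z,\cdot)<3/4$. Choose a smooth convex $\vartheta$ with $\vartheta=2$ on $[0,1]$ and $\vartheta(r)=r$ for $r\ge3$. For $C=C(n,c_0)$ large,
\[
\rho=\sqrt t\,\vartheta\big(d_t(z,\cdot)/\sqrt t\big)+C\sqrt t
\]
is a supersolution in the barrier sense, with $|\nabla\rho|\le1$, $\rho\ge d_t(z,\cdot)$ and $\rho(z,t)=(C+2)\sqrt t$.

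We use the maximum principle on $\{d_t(z,\cdot)\le1/2\}$. The function $(1-4\rho)_+^2|\nabla q|^2+64q^2$ is a subsolution, so $|\nabla q|\le C$ on $U_9$. For $z\in U_8$ we can now compare $\pm(q-b(z))$ and $|\nabla q|^2-(1+\ep)^{-1}$ with $C\rho$. This gives
\[
|q(z,t)-b(z)|\le C\sqrt t,\qquad|\nabla q|^2(z,t)\le(1+\ep)^{-1}+C\sqrt t\le1 .
\]
A subsequence of $F^{(s)}$ converges smoothly as $s\searrow0$. The limit is short on $U_8$ and satisfies $|u_t|\le C\sqrt t$, which implies (a) and (b).

\smallskip
\emph{Case} (B). We first claim that for $0<s<t$ there are isometries $\theta_{s,t}$ of $(M,d_0)$ with
\begin{equation}\label{drift}
\sup_{0<s<t}\ \sup_{y\in M}\int d_0(\theta_{s,t}(y),\cdot)\,d\nu_{y,t;s}\to0\qquad\text{as }t\searrow0 .
\end{equation}
It suffices to find a suitable isometry along a subsequence of any given sequence $0<s_j<t_j\to0$. By (H2) there are points $\theta_j(y)$ with $\int d_{s_j}(\theta_j(y),\cdot)\,d\nu_{y,t_j;s_j}\le C\sqrt{t_j}$. Applying (H1) to $d_{s_j}(\theta_j(y),\cdot)$ gives
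\[
d_{s_j}(\theta_j(y),\theta_j(z))\le d_{t_j}(y,z)+2C\sqrt{t_j}.
\]
So a subsequence of $\theta_j$ converges uniformly to a $1$-Lipschitz map $\theta$ of $(M,d_0)$.

Let $\iota:M\to\R^N$ be a smooth embedding. For large $j$, (H2) shows that the maps $P_{t_j,s}\iota$, $s\in[s_j,t_j]$, take values in a tubular neighbourhood of $\iota(M)$. They form a homotopy from $\iota$ to a map which is uniformly close to $\iota\circ\theta$. Hence $\theta$ is homotopic to the identity. It has non-zero degree mod $2$, so it is onto. A surjective $1$-Lipschitz self-map of a compact metric space is an isometry \cite[Theorem 1.6.15]{BBI}. This proves \eqref{drift}.

The isometry group of $(M,d_0)$ is compact. We can therefore choose $s_j\searrow0$ and $t_k\searrow0$ such that $\theta_*=\lim_k\lim_j\theta_{s_j,t_k}$ exists. Let $F$ be a subsequential limit of $P_{t,s_j}(\bar x\circ\theta_*^{-1})$. The map $\bar x\circ\theta_*^{-1}$ satisfies \eqref{coarse} with an error tending to zero. Applying \eqref{infconv} and (H1) to its inner product with each unit vector shows that $F$ is short. By \eqref{drift}, $F_{t_k}\to\bar x$, which is (a). Moreover, any sequence of times tending to zero has a subsequence along which $F_t\to\bar x\circ\theta$ uniformly, for some isometry $\theta$.

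To prove (b) for small $T$ and $\beta$, it is thus enough to show that $\bar x\circ\theta=x$ on $U_4$ implies $|\bar x\circ\theta-x|\le54\ep$ on $U_5$. The only isolated zero of $\bar x$ is $p$, so $\theta(p)=p$. Hence $\theta(U_5)\subset U_6$, and $\theta$ fixes $U_4$ pointwise. For $z\in U_5$ and $|\xi|=1$, \eqref{N1} now gives
\[
\big||x(\theta z)-\xi|^2-|x(z)-\xi|^2\big|\le108\ep .
\]
Taking the difference for $\xi$ and $-\xi$ yields $|x(\theta z)-x(z)|\le54\ep$.

\smallskip
\emph{Case} (C). Fix $0<\alpha'<\min(\alpha,\frac1{n+2})$ and $\xi\in\B_8$, and let $\phi=(1-|x-\xi|)_+$. Let $t/2\le s<t$, let $b$ be given by \eqref{infconv}, and put $q(\sigma)=P_{\sigma,s}b$. Note that $0\le b\le\phi$, so $b$ vanishes outside $U_9$. By \eqref{N2} and (H6), applied to a cover of $U_9$ by $Cs^{-n/2}$ balls, we have $\vol_s(U_9)\le C$. (This uses $\Lambda\le1/2$. We only need case (C) when $\Lambda=\ep$, and we assume this here.) By (H1),
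\[
\frac d{d\sigma}\int|\nabla q|^2d\vol_\sigma\le-2\int|\nabla^2q|^2d\vol_\sigma+\frac n{2\sigma}\int|\nabla q|^2d\vol_\sigma ,
\]
and $d\vol_t\le2^{n/2}d\vol_\sigma$ for $\sigma\in[s,t]$. Since $\partial_\sigma q=\Delta q$, we obtain
\[
\int|q(t)-b|^2d\vol_t\le Ct .
\]

Let $r=t^{\alpha'}$ and $y\in U_9$. Applying \eqref{infconv} at time $t$ to the components of $\bar x$ gives a $\sqrt n$-Lipschitz map which is within $Ct^\alpha\le r/2$ of $x$ on $U_{10}$. By Brouwer's theorem it maps $D(y,r)$ onto a set containing $\B_{r/2}(x(y))$. So $\vol_t(D(y,r))\ge cr^n$, and $|q(t)-b|\le Cr$ somewhere in $D(y,r)$. By \eqref{N2} the same bound then holds at $y$. Therefore
\[
P_{t,s}\phi\ge\phi-Ct^{\alpha'}
\]
on $U_9$, and trivially on the rest of $M$. Summing over dyadic time intervals gives this inequality for all $s\in(0,t)$.

Evaluate it at $x^{-1}(\xi)$ and use $|\bar x-\xi|\le20(1-\phi)$. We get $|P_{t,s}\bar x-x|\le Ct^{\alpha'}$ on $U_8$. A subsequential limit $F$ of $P_{t,s}\bar x$ as $s\searrow 0$ is short, as in case (B), and satisfies (a) and (b).
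\end{proof}

\subsection{Regularity at good points}

\begin{lemma}\label{blowup}
Consider a sequence of normalised flows satisfying {\rm(A)}, with fixed $n,c_0,\Lambda$, and their maps $F$. Let $y_k\in U_6$, and let $t_k\to0$ be times at which Proposition \ref{chart} holds. Then a subsequence of
\[
t_k^{-1}g(t_kt),\qquad t_k^{-1/2}\big(F(\cdot,t_kt)-F(y_k,t_k)\big),\qquad t\in(0,1],
\]
based at $y_k$, converges smoothly to a tame flow with $|\Rm|\le c_0/t$ and a short caloric map $H$ on it. Each $H_t$ is onto $\R^n$.
\end{lemma}

\begin{proof}
Since $|u_t|\le C\sqrt t$, Brouwer's theorem gives $F_t(D(y_k,r+C\sqrt t))\supset\B_r(x(y_k))$ for $r\le1/2$ and small $t$. Taking $r=\sqrt t$ and using \eqref{N2} and $J\le1$, we find $\vol_t(B_t(y_k,C'\sqrt t))\ge\omega_nt^{n/2}$. Hamilton's compactness theorem \cite{Ham} now applies, in view of \eqref{N3}, and the maps converge by interior estimates. The same inclusion and \eqref{N2} give every point of $\R^n$ a preimage at bounded rescaled distance from $y_k$. So $H_t$ is onto.
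\end{proof}

\begin{prop}\label{good}
For each $\eta>0$ there is $\delta(n,\eta)>0$ such that, after decreasing $T$, every $\delta(n,\eta)$-good point $(y,t)\in U_6\times(0,T)$ satisfies
\[
Q(y,t)\le\eta\qquad\text{and}\qquad|\Rm|(\cdot,t)\le2K(n)/t\ \text{ on }B_t(y,\sqrt t).
\]
\end{prop}

\begin{proof}
By Lemma \ref{strong} it suffices to prove $|\Rm|\le2K/t$ on $B_t(y,4\sqrt t)\times[(1-K^{-1})t,t]$ whenever $(y,t)$ is $\delta_0$-good. In cases (B) and (C) this follows from Lemma \ref{entropy}, applied at each point of the ball. In case (A), suppose that it fails along a sequence of times tending to zero. Lemma \ref{entropy} applies to the limit in Lemma \ref{blowup} and gives $|\Rm|\le K$ on $B_1(y_\infty,5)\times[1-K^{-1},1]$. This contradicts the smooth convergence.
\end{proof}

\section{An estimate for the displacement}\label{sec:disp}

In this section $\Lambda=\ep$ in \eqref{N2}, and $F$ and $u$ are as in Proposition \ref{chart}. Constants $c,C$ depend only on $n$. We write $|A|=\Leb(x(A))$. Our aim is the following.

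\begin{thm}\label{disp}
For each $\eta>0$ there is $\ep(n,\eta)>0$ such that, if $\ep\le\ep(n,\eta)$, then $|u_t|\le\eta\sqrt t$ and $Q\le\eta$ on $U_3$ for all small $t$.
\end{thm}

\subsection{Most points are good}
Let $N_t(\eta)$ be the set of $z\in U_5$ for which $B_t(z,\sqrt t)$ contains a point with $Q(\cdot,t)>\eta$. For $z\in U_5$ define $z_i$ by $x(z_i)=x(z)+\sqrt t\,e_i$, and set
\[
\Gamma_i(z)=(1+4\ep)\sqrt t-F_t^i(z_i)+F_t^i(z)=4\ep\sqrt t-u_t^i(z_i)+u_t^i(z).
\]
We have $d_t(z,z_i)\le(1+4\ep)\sqrt t$, so $\Gamma_i\ge0$. Let $\delta=\delta(n,\eta)$. If $\Gamma_i(z)\le\delta\sqrt t/2$, then a minimising geodesic from $z$ to $z_i$ contains a point with $|\nabla F^i|\ge1-\delta/2$, and hence with $w_i\le\delta$. If this holds for every $i$, then every point of $B_t(z,\sqrt t)$ is $\delta$-good. By Proposition \ref{good},
\begin{equation}\label{defect}
\max_i\Gamma_i(z)\le\tfrac12\delta(n,\eta)\sqrt t\quad\Longrightarrow\quad z\notin N_t(\eta).
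\end{equation}

\begin{lemma}\label{density}
For each $\eta>0$ there is $\gamma(n,\eta)\in(0,1/10)$ such that the following holds. If $\ep\le\gamma$, $\sqrt t\le\gamma r$ and $|u_t|\le\gamma r$ on $D(y,10r)\subset U_5$, then $|N_t(\eta)\cap D(y,4r)|\le\eta r^n$.
\end{lemma}

\begin{proof}
A ball of radius $4r$ and its translate by $\sqrt t\,e_i$ have symmetric difference of measure at most $C\sqrt t\,r^{n-1}$. So the integral of $\Gamma_i\circ x^{-1}$ over $\B_{4r}(x(y))$ is at most $C\gamma\sqrt t\,r^n$. Now use $\Gamma_i\ge0$, Chebyshev's inequality and \eqref{defect}.
\end{proof}

\subsection{A measure on the regular set}
On $\{w<1/2\}$ the differential $dF$ is invertible. Define a vector field $Y$ there by $dF(Y)=\Delta F$. For $\lambda\in(0,1/4)$ let $\Psi=(1-w/\lambda)_+^4$, and set
\[
dm_t=\Psi J\,d\vol_t,\qquad X=J\nabla\Psi+\Psi JY .
\]
Both are extended by zero to $\{w\ge\lambda\}$. The vector field $X$ is $C^2$.

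\begin{lemma}\label{measure}
There is $\lambda=\lambda(n)$ such that, on $U_6\times(0,T)$,
\begin{equation}\label{divineq}
\partial_t(dm_t)\le(\dv X)\,d\vol_t .
\end{equation}
Moreover, at each point $z$ with $w(z,t)\le\lambda$ we have $|\Rm|\le2K/t$ on $B_t(z,\sqrt t)$, and
\begin{equation}\label{Xbound}
Q\le1,\qquad\sqrt t\,|\Delta F|+\sqrt t\,|X|+t\,|\nabla X|\le CQ .
\end{equation}
\end{lemma}

\begin{proof}
Locally $J\,d\vol_t$ is the pull-back of Lebesgue measure by $F_t$, and $\partial_tF=dF(Y)$. Hence $\partial_t(J\,d\vol_t)=\dv(JY)\,d\vol_t$. Regard $\Psi$ as a function of $w$. By \eqref{boch},
\[
\frac{\partial_t(dm_t)}{d\vol_t}-\dv X=J\Big(2\Psi'|\nabla^2F|^2-\Psi''|\nabla w|^2-\Psi'\langle\nabla w,\nabla\log J+Y\rangle\Big).
\]
We have $\Psi'\le0$, $\Psi''\ge3|\Psi'|/\lambda$ and $|\nabla\log J+Y|\le C|\nabla^2F|$. By Young's inequality the right-hand side is non-positive if $\lambda$ is small. If also $\lambda\le\delta(n,1)$, the remaining statements follow from Proposition \ref{good} and the definition of $X$.
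\end{proof}

\subsection{From most points to all points}

\begin{lemma}\label{improve}
There is $C_1(n)\ge1$, and for each $\eta\in(0,1)$ there is $\gamma(n,\eta)>0$, such that the following holds. Let $\ep\le\gamma$, $r\le1/20$, $D(y,10r)\subset U_5$, $0<s\le t<T$ and $\sqrt t\le\gamma r$. If $|u_\sigma|\le\gamma r$ on $D(y,10r)$ for all $\sigma\in[s,t]$, then
\[
|u_t(y)|\le11\ep r+\eta\sqrt t+C_1\sup_{U_5}|u_s| .
\]
\end{lemma}

\begin{proof}
Let $\eta'\le\lambda/2$ be small, depending on $n$ and $\eta$. Take $\gamma=\gamma(n,\eta')$ from Lemma \ref{density}. On $D(y,10r)$ put
\[
\phi_\sigma=\big(|u_\sigma|-(|x-x(y)|-2r)_+\big)_+ .
\]
This function equals $|u_\sigma|$ on $D(y,2r)$ and vanishes outside $D(y,3r)$. It satisfies $|\partial_\sigma\phi_\sigma|\le|\Delta F|$ and
\begin{equation}\label{phiosc}
|\phi_\sigma(z)-\phi_\sigma(z')|\le|F_\sigma(z)-F_\sigma(z')|+2|x(z)-x(z')| .
\end{equation}
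By \eqref{divineq}, for almost every $\sigma$,
\begin{equation}\label{deriv}
\frac d{d\sigma}\int\phi_\sigma\,dm_\sigma\le\int_{D(y,3r)}|\Delta F|\,dm_\sigma+\int\phi_\sigma\dv X\,d\vol_\sigma .
\end{equation}

\emph{Step 1: the right-hand side of \eqref{deriv} is at most $C\eta'r^n/\sqrt\sigma$.} We have no Lipschitz bound for $x$ with respect to $g(\sigma)$. We shall bound its oscillation on small balls on average instead.

Fix $\sigma$, and let $h=\sqrt\sigma/10$ and $S=\{w\le\lambda\}\cap\overline{D(y,3r)}$. Choose a maximal subset $\{p_j\}$ of $S$ which is $h$-separated for $d_\sigma$. Put $B_j=B_\sigma(p_j,2h)$ and $B_j'=B_\sigma(p_j,3h)$.

Along a curve from $S$ to $\partial D(y,4r)$ the map $F_\sigma$ changes by at least $r-2\gamma r>\sqrt\sigma$. So $B_j'\subset D(y,4r)$. By the curvature bound in Lemma \ref{measure} and volume comparison, $\vol_\sigma(B_j)\le Ch^n$, and no point lies in more than $C$ of the $B'_j$. Hence there are Lipschitz functions $\psi_j$ with values in $[0,1]$, vanishing outside $B_j$, with $|\nabla\psi_j|\le C/h$ and $\sum_j\psi_j=1$ on $S$.

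By \eqref{N2}, $x(B_j')$ contains the Euclidean $h/2$-neighbourhood of $x(B_j)$. The set $x(B_j)$ is connected, so this neighbourhood has measure at least $ch^{n-1}(h+\diam x(B_j))$. Together with \eqref{phiosc} this gives
\begin{equation}\label{tube}
h^{n-1}\Big(h+\osc_{B_j}\phi_\sigma\Big)\le C|B_j'| .
\end{equation}

Let $Q_j\le1$ be the supremum of $Q$ on $B_j\cap\{w\le\lambda\}$. Almost everywhere we have $\phi_\sigma\dv X=\sum_j\phi_\sigma\dv(\psi_jX)$, and each $\dv(\psi_jX)$ has integral zero. By \eqref{Xbound} and \eqref{tube}, the right-hand side of \eqref{deriv} is at most
\[
C\sum_jQ_j\Big(h^{n-1}+h^{n-2}\osc_{B_j}\phi_\sigma\Big)\le\frac Ch\sum_jQ_j|B_j'| .
\]
If $Q_j>\eta'$, then $B_j'\subset N_\sigma(\eta')$. So the bounded overlap and Lemma \ref{density} give $\sum_jQ_j|B_j'|\le C\eta'r^n$. This proves Step 1.

The same covering shows that $m_\sigma(D(y,3r))\le C\sum_j|B_j'|\le Cr^n$. Integrating \eqref{deriv}, we obtain
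\begin{equation}\label{average}
\int_{D(y,2r)}|u_t|\,dm_t\le Cr^n\Big(\eta'\sqrt t+\sup_{U_5}|u_s|\Big).
\end{equation}

\emph{Step 2: a lower bound for $m_t$.} Write $u_t(y)=|u_t(y)|v$ with $|v|=1$. Let $\zeta=x(y)-rv$ and $D'=x^{-1}(\B_{r/2}(\zeta))$. By Brouwer's theorem, $F_t(D')\supset\B_{r/4}(\zeta)$.

Let $Z=D'\cap\{Q(\cdot,t)>\eta'\}$. In the chart $x$, consider the cubes of diameter $\sqrt t/2$ from a fixed grid which meet $Z$. Each has $d_t$-diameter less than $\sqrt t$. So each lies in $N_t(\eta')\cap D(y,4r)$, and its image under $F_t$ has measure at most $Ct^{n/2}$. Thus $\Leb(F_t(Z))\le C\eta'r^n$. On $D'\setminus Z$ we have $\Psi\ge2^{-4}$. For small $\eta'$ the area formula gives $m_t(D')\ge cr^n$.

\emph{Step 3: conclusion.} By Step 2 and \eqref{average}, there is $z\in D'$ with
\[
|u_t(z)|\le C\Big(\eta'\sqrt t+\sup_{U_5}|u_s|\Big).
\]
The vector $a=x(y)-x(z)$ satisfies $0<|a|\le3r/2$ and $a\cdot v\ge|a|/2$. Project $F_t(y)-F_t(z)$ onto $a/|a|$ and use \eqref{N2}:
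\[
|a|+\tfrac12|u_t(y)|-|u_t(z)|\le|F_t(y)-F_t(z)|\le d_t(y,z)\le(1+3\ep)|a|+\ep\sqrt t .
\]
Hence $|u_t(y)|\le11\ep r+2|u_t(z)|$. The lemma follows if $2C\eta'\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disp}]
Let $\eta_1\in(0,1)$, let $\gamma=\gamma(n,\eta_1)<1$ be given by Lemma \ref{improve}, and assume $\ep\le\eta_1\gamma/2400$. Put $r_i=2^{-i}/20$, $R_0=5$ and $R_{i+1}=R_i-10r_i$, so that $R_i>4$. Suppose that
\begin{equation}\label{boot}
|u_\sigma|\le\gamma r_0\ \text{ on $U_5$ for all }\sigma\in[s,t],\qquad A:=\sqrt t+C_1\sup_{U_5}|u_s|\le\gamma r_0/4 .
\end{equation}
Let $k$ be the largest integer with $A\le\gamma r_k/4$. If $i\le k$ and $|u|\le\gamma r_i$ on $U_{R_i}\times[s,t]$, then Lemma \ref{improve} gives
\[
|u|\le11\ep r_i+A\le\gamma r_{i+1}\qquad\text{on }U_{R_{i+1}}\times[s,t].
\]
By induction the lemma applies with $r=r_k<8A/\gamma$ at every point of $U_4$. It gives
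\begin{equation}\label{boot2}
\sup_{U_4}|u_t|\le2\eta_1\sqrt t+2C_1\sup_{U_5}|u_s| .
\end{equation}

Now take $T$ small, and let $s$ be a late term of the sequence in Proposition \ref{chart}(a), so that $A\le\min(\gamma r_0/4,\beta/2)$ for all $t\in[s,T)$. Then \eqref{boot} holds for $t=s$. As long as it holds, \eqref{boot2} and Proposition \ref{chart}(b) give $\sup_{U_5}|u_t|\le60\ep\le\gamma r_0/2$. By continuity it holds for all $t\in[s,T)$. Letting $s\searrow0$ along the sequence, we get $|u_t|\le2\eta_1\sqrt t$ on $U_4$.

It follows that $\Gamma_i\le(4\ep+4\eta_1)\sqrt t$ on $U_3$. If $\eta_1$ is small in terms of $n$ and $\eta$, then \eqref{defect} shows that $Q\le\eta$ on $U_3$.
\end{proof}

\section{The initial values of the Ricci-DeTurck flow}\label{sec:DT}

In this section $\Lambda$ is arbitrary, and constants may depend on the flow.

\begin{prop}\label{DT}
There is $\eta_n>0$ such that the following holds. Suppose that \eqref{crit} holds with $\Lambda$ in place of $\ep_n$, and normalise with $\ep\le\eta_n$. Let $F$ be short and caloric, with $Q\le\eta_n$ and $|F_t-x|\le C\sqrt t$ on $U_3\times(0,T)$. Then $F_t$ is a chart on $U_1$ for small $t$, and $(F_t)_*g(t)\to g_0$ uniformly on $\B_{1/2}$. If $g_0$ is smooth, then $g$ extends smoothly to $U_{1/8}\times[0,T)$.
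\end{prop}

\begin{proof}
\emph{Step 1: the gauge.} For small $t$, the map $F_t:W_t:=U_3\cap F_t^{-1}(\B_2)\to\B_2$ is a proper local diffeomorphism. So it maps each component of $W_t$ diffeomorphically onto $\B_2$. All its zeros lie in the connected set $U_1\subset W_t$, so there is only one component.

The metrics $\tilde g(t)=(F_t)_*g(t)$ on $\B_2$ solve the Ricci-DeTurck equation
\begin{equation}\label{DTeq}
\partial_t\tilde g=\tilde g^{ab}\partial_a\partial_b\tilde g+\tilde g^{-1}*\tilde g^{-1}*D\tilde g*D\tilde g ,
\end{equation}
see \cite[Section 6]{Ham}. The bound on $Q$ gives $|\tilde g-g_E|\le C(n)\eta_n$ and $|D\tilde g|\le C/\sqrt t$. Let $g_1$ be a fixed smooth metric on $\overline\B_2$ with $|g_1-g_E|\le C(n)\eta_n$, and put $k=\tilde g-g_1$. For small $\eta_n$ the terms of size $|k||Dk|^2$ can be absorbed, and \eqref{DTeq} gives
\begin{equation}\label{sub}
\partial_t|k|^2\le\partial_a\big(\tilde g^{ab}\partial_b|k|^2\big)-|Dk|^2+C(g_1).
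\end{equation}

\emph{Step 2: convergence in $L^2$ along a sequence.} Test \eqref{sub} for $g_1=g_E$ with the square of a cut-off function. This gives $\int_0^T\int_{\B_{3/2}}|D\tilde g|^2<\infty$. Hence $t_j\int_{\B_{3/2}}|D\tilde g(t_j)|^2\to0$ for some $t_j\searrow0$.

By Fubini's theorem, after passing to a subsequence, the following holds for almost every $\xi\in\B_1$. The uniformly Lipschitz metrics $\zeta\mapsto\tilde g(\xi+\sqrt{t_j}\,\zeta,t_j)$ have derivatives tending to zero in $L^2_{\rm loc}(\R^n)$. So each subsequential limit $\bar g$ is constant.

Put $\tilde d_t(\xi,\zeta)=d_t(F_t^{-1}\xi,F_t^{-1}\zeta)$. For nearby points this is the distance of $\tilde g(t)$. Since $|F_t-x|\le C\sqrt t$, we have
\[
\tilde d_t\to d(g_0)\ \text{ uniformly},\qquad\tilde d_t\le(1+\omega(t))\,d(g_0)+C\sqrt t .
\]
Rescaling the inequality gives $|v|_{\bar g}\le|v|_{g_0(\xi)}+C$ for all $v\in\R^n$. Letting $|v|\to\infty$ gives $\bar g\le g_0(\xi)$. Thus, for each fixed $v$,
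\[
\limsup_j|v|_{\tilde g(t_j)}\le|v|_{g_0}\qquad\text{almost everywhere in }\B_1.
\]

In the other direction, $\int_0^r|v|_{\tilde g(\xi+qv,t_j)}\,dq\ge\tilde d_{t_j}(\xi,\xi+rv)$. Integrate this against $0\le\chi\in C_c(\B_1)$ and divide by $r$. Letting $j\to\infty$ and then $r\to0$, we get $\liminf_j\int\chi|v|_{\tilde g(t_j)}\ge\int\chi|v|_{g_0}$. The two inequalities show that $|v|_{\tilde g(t_j)}\to|v|_{g_0}$ in $L^1(\B_1)$. By polarisation and boundedness, $\tilde g(t_j)\to g_0$ in $L^2(\B_1)$.

\emph{Step 3: uniform convergence.} Let $b=\sup_{\B_1}|g_1-g_0|$ and $f=(|k|^2-b^2-C(g_1)t)_+$. By \eqref{sub}, $f$ is a bounded weak subsolution of $\partial_t-\partial_a\tilde g^{ab}\partial_b$. By Step 2, $f(t_j)\to0$ in $L^2(\B_1)$. So for every cut-off function $\chi$ on $\B_1$,
\[
\int\chi^2f^2(t)\le C\int_0^t\!\!\int|D\chi|^2f^2 .
\]
Using $N$ nested cut-off functions gives $\int_{\B_{3/4}}f^2(t)\le C_Nt^N$ for every $N$. Since $|Df|\le C/\sqrt t$, it follows that $f\le t$ on $\B_{1/2}$ for small $t$. That is,
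\begin{equation}\label{C0}
|\tilde g(t)-g_1|^2\le b^2+(C(g_1)+1)t\qquad\text{on }\B_{1/2}.
\end{equation}
We can make $b$ arbitrarily small, so $\tilde g(t)\to g_0$ uniformly on $\B_{1/2}$.

\emph{Step 4: smooth data.} If $g_0$ is smooth, take $g_1=g_0$. Then $|k|\le C\sqrt t$ by \eqref{C0}, and
\[
|\partial_tk-\tilde g^{ab}\partial_a\partial_bk|\le C(1+|Dk|^2)\le C+Ct^{-1/2}|Dk| .
\]
Interior estimates on cylinders of size $\sqrt t$ give $|Dk|\le C$ on $\B_{1/3}\times(0,T)$. For a cut-off function $\chi$ on $\B_{1/3}$, the tensor $\chi k$ therefore solves a linear equation with continuous coefficients, bounded right-hand side, and zero initial and boundary values. By uniqueness and the $L^p$ theory \cite[Chapter IV]{LSU}, $k$ and $Dk$ are locally H\"older continuous up to $t=0$. Repeating the argument with the Schauder theory shows that $\tilde g$ is smooth on $\B_{1/4}\times[0,T)$.

Consequently $\Rm(g)$ and all its covariant derivatives are bounded on $U_{1/8}$ for small $t$. Integrating the Ricci flow equation and its derivatives in time, as in \cite{Ham} and \cite[Section 7]{DSS}, extends $g$ smoothly to $t=0$ there.
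\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{cont}]
Let $\ep_n=\min(\eta_n,\ep(n,\eta_n),1/200)$, and assume (ii). Normalise with $\ep=\Lambda=\ep_n$. Proposition \ref{chart} and Theorem \ref{disp} provide the hypotheses of Proposition \ref{DT}. This proves Theorem \ref{cont}, and shows that (ii) implies (i).

If (i) holds, then $e^{-Ct}g(0)\le g(t)\le e^{Ct}g(0)$ on a compact neighbourhood of $p$, for small $t$. Almost minimising curves between points close to $p$ stay in this neighbourhood. So $|d_t-d_0|\le Ct\,d_0$ near $p$, which implies (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (1), case (B) shows that the flow is smooth on $M\times[0,T)$. Its initial metric induces $d(g_0)$, so it is $g_0$, and Hamilton's uniqueness theorem applies. Part (2) is case (C), after shrinking $U$.
\end{proof}

\section{Large constants and scalar curvature}\label{sec:large}

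\begin{proof}[Proof of Theorem \ref{large}]
Let $F$ be the map of Proposition \ref{chart}, case (A). By Proposition \ref{DT} it suffices to show that $Q\le\eta_n$ on $U_3$ for small $t$, provided $\ep$ and $\kappa$ are small in terms of $n,c_0,\Lambda$.

Suppose not. Take counterexamples with $\ep,\kappa\to0$, and apply Lemma \ref{blowup} at points where $Q>\eta_n$. We get a tame flow on $(0,1]$ with $|\Rm|\le c_0/t$ and $\Sc\ge0$, and a short caloric map $H$. Each $H_t$ is onto, and $Q\ge\eta_n$ at the base point at time $1$. From now on $d_t,G,J,w$ and $Q$ refer to this limit. By \eqref{N2} and $|u_t|\le C\sqrt t$,
\begin{equation}\label{rough}
d_t(y,z)\le|H_t(y)-H_t(z)|+C\sqrt t .
\end{equation}

Let $\mu_t=(H_t)_*\vol_t$. The area formula gives $\mu_t\ge(H_t)_*(J\vol_t)\ge\Leb$. By \eqref{rough} and volume comparison,
\[
\mu_t(\B_{\sqrt t}(\xi))\le Ct^{n/2},\qquad\vol_t(B_t(y,\sqrt t))\ge ct^{n/2}.
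\]
Interior estimates give $|\nabla^kH|\le C_kt^{(1-k)/2}$. These bounds justify the integrations below.

Let $\chi(\xi)=\exp(-\sqrt{1+|\xi|^2})$, so that $|D\chi|+|D^2\chi|\le C\chi$. Define
\[
E(t)=\int\chi\,d(\mu_t-\Leb)\ge\int\chi(H)(1-J)\,d\vol_t\ge\frac1{2n}\int\chi(H)\,w\,d\vol_t .
\]
We have $\Box(\chi(H))=-\chi_{ij}(H)G^{ij}$, $\Sc\ge0$ and $\int\Delta\chi\,d\Leb=0$. Hence
\begin{equation}\label{gron}
E'(t)\le-\int\Delta\chi\,d(\mu_t-\Leb)+\int\chi_{ij}(H)(I-G)^{ij}\,d\vol_t\le CE(t).
\end{equation}

We claim that $E(t_j)\to0$ for some $t_j\searrow0$. By Bochner's formula and $\Sc\ge0$,
\[
\frac d{dt}\int\chi(H)|\nabla H|^2d\vol_t\le C-\int\chi(H)|\nabla^2H|^2d\vol_t .
\]
So $t_j\int\chi(H)|\nabla^2H|^2d\vol_{t_j}\to0$ along some sequence $t_j\searrow 0$. By Fubini's theorem, after passing to a subsequence, for almost every $\xi$ and all $A$,
\[
t_j^{1-n/2}\int_{\{|H-\xi|<A\sqrt{t_j}\}}|\nabla^2H|^2d\vol_{t_j}\to0 .
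\]
For such a $\xi$, rescale the metric at time $t_j$ by $t_j^{-1}$ about a preimage of $\xi$, and rescale $H-\xi$ accordingly. Every subsequential limit is a complete connected manifold with a surjective short map $\bar H$ to $\R^n$ satisfying $\nabla^2\bar H=0$. Its matrix $G$ is constant, and it is invertible by Sard's theorem. So $\bar H$ is a Riemannian covering of $(\R^n,G^{-1})$, and hence an isometry. By \eqref{rough}, $G^{-1}\le I$, and so $G=I$.

Therefore $\mu_{t_j}(\B_{\sqrt{t_j}}(\xi))/(\omega_nt_j^{n/2})\to1$ for almost every $\xi$, and these ratios are bounded. Integrating them against $\chi$ proves the claim.

By \eqref{gron}, $E\equiv0$. Thus $w\equiv0$, and then $Q\equiv0$ by \eqref{boch}. This is a contradiction.
\end{proof}

\section{Two examples on the torus}\label{sec:ex}

\begin{proof}[Proof of Proposition \ref{sharp}]
By taking products with flat tori we may assume $n=2$. Let $\mathbb T^2=(\R/\pi\mathbb Z)^2$. The metrics $v\,g_E$ form a Ricci flow when $\partial_tv=\Delta\log v$.

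\smallskip
(1) We use solutions which depend only on time and on the first coordinate $\xi$. Let $v_j$ start from $1$ plus a smooth non-negative function of integral $1$ supported in $\{|\xi|<1/j\}$. Then $v_j\ge1$ and $\int(v_j-1)\,d\xi=1$ for all time. The bound $\Sc\ge-1/t$ reads $(\log v_j)''\le v_j/t$, so $|(\log v_j)'|\le(\pi+1)/t$. Hence a subsequence converges smoothly for $t>0$ to a solution $v\ge1$ with $\int(v-1)\,d\xi=1$. By \cite[Theorem 1.4]{LT}, any complete conformal Ricci flow on $\R^2$ whose conformal factor is independent of the second coordinate has Gauss curvature at most $1/(2t)$ in absolute value. So (A) holds.

For $c>1$, the function $1+4c^2t/\cos^2(c(\xi-\frac\pi2))$ is a supersolution on $\{|\xi-\frac\pi2|<\frac\pi{2c}\}$, and it is infinite at the end points. Compare it with $v_j$ for large $j$, and then let $c\searrow1$. This gives
\begin{equation}\label{barrier}
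v\le1+4t/\sin^2\xi .
\end{equation}
So the excess area concentrates on the circle $\{\xi=0\}$ as $t\searrow0$, and the flow does not extend smoothly there.

Fix a small $t_0$. On $[\sqrt{t_0},\pi-\sqrt{t_0}]\times(0,t_0]$, the function $f=\log v$ is bounded by a universal constant, vanishes initially, and solves $\partial_tf=v^{-1}f''$. Since $v^{-1}\le1$, it lies below the convex solution
\[
Ce^{t/t_0}\big(e^{-\xi/\sqrt{t_0}}+e^{-(\pi-\xi)/\sqrt{t_0}}\big)
\]
of the heat equation. Put $L=\sqrt t\log(1/t)$. We conclude that $v(\cdot,t)\le1+Ct$ outside the strip $\{|\xi|<L\}$. By the Cauchy-Schwarz inequality on $\{|\xi|\le t\}$ and \eqref{barrier} elsewhere,
\[
\int_{-L}^L\sqrt v\,d\xi\le C\sqrt t+2\int_t^L\Big(1+\frac{C\sqrt t}\xi\Big)d\xi\le CL .
\]
A shortest flat segment meets the strip in at most one interval. Replace that interval by two horizontal segments and a vertical segment on an edge of the strip. This shows that $d_t\le d_0+CL$. Also $d_t\ge d_0$, since $v\ge1$.

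\smallskip
(2) Take a countable dense set in $\mathbb T^2$ and a shortest segment between each pair of its points. Let $O$ be an open set which contains these segments and has less than half the total area. Put $v_0=1$ on $O$ and $v_0=(1+a)^2$ elsewhere. Solve the equation starting from mollifications of $v_0$.

These solutions lie between $1$ and $(1+a)^2$, so the equation is uniformly parabolic and in divergence form. By the local H\"older and Schauder estimates \cite{LSU}, a subsequence converges to a smooth solution $v$ for $t>0$ with $|\Rm|\le c_0/t$, and $v(t)\to1$ locally uniformly on $O$. Thus $d_0\le d_t\le(1+a)d_0$. Moreover $d_t\to d_0$ on a dense set of pairs, and hence uniformly. The area of $v(t)g_E$ is $\int v_0>\pi^2$ for all $t$. A smooth extension to time zero would have initial metric $g_E$, of area $\pi^2$, so there is none.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} R.~H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

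\bibitem{B2} R.~H. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem{B3} R.~H. Bamler, \emph{On the fundamental group of non-collapsed ancient Ricci flows}, arXiv:2110.02254.

\bibitem{BBI} D.~Burago, Y.~Burago and S.~Ivanov, \emph{A course in metric geometry}, Graduate Studies in Mathematics 33, Amer. Math. Soc., 2001.

\bibitem{DSS} A.~Deruelle, F.~Schulze and M.~Simon, \emph{On the regularity of Ricci flows coming out of metric spaces}, arXiv:1904.11870.

\bibitem{FR} M.~Flaim and A.~Royo Abrego, \emph{Ricci flow from Reshetnyak surfaces}, arXiv:2612.02291.

\bibitem{Fl} L.~Flower, \emph{On the uniqueness of Ricci flows from certain Alexandrov spaces}, arXiv:2610.03129.

\bibitem{FLS} L.~Flower, M.-C. Lee and F.~Schulze, \emph{Uniqueness of Ricci flows from singular initial data}, arXiv:2611.06814.

\bibitem{GW} R.~E. Greene and H.~Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 47--84.

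\bibitem{Gr} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{Ham} R.~S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, Int. Press, 1995, 7--136.

\bibitem{HN} H.-J. Hein and A.~Naber, \emph{New logarithmic Sobolev inequalities and an $\ep$-regularity theorem for the Ricci flow}, arXiv:1205.0380.

\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{LT} M.-C. Lee and P.~M. Topping, \emph{Time zero regularity of Ricci flow}, arXiv:2202.12564.

\bibitem{P} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Ric} T.~Richard, \emph{Canonical smoothing of compact Aleksandrov surfaces via Ricci flow}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 263--279.

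\bibitem{ST} M.~Simon and P.~M. Topping, \emph{Local mollification of Riemannian metrics using Ricci flow, and Ricci limit spaces}, arXiv:1706.09490.

\bibitem{Top} P.~M. Topping, \emph{Loss of initial data under limits of Ricci flows}, arXiv:1904.11232.

\bibitem{TY} P.~M. Topping and H.~Yin, \emph{Smoothing a measure on a Riemann surface using Ricci flow}, arXiv:2107.14686.

\end{thebibliography}

\end{document}
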